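\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{note}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{o_{\P}}

\begin{document}
\title{Random-walk betweenness in sparse networks:\\
Where does its power law come from?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random-walk, or current-flow, betweenness is the average electric
current through a vertex of a network. In simulations of scale-free
networks it follows a power law with the exponent of the degree
distribution. We prove this, and we find the limit law. In a large
class of sparse graphs on $n$ vertices, the betweenness of a typical
vertex is, to first order, a constant times $n^{-1}\log n$ times the
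expected number of its edges that are missed by a uniform spanning
tree. The constant is explicit. The class contains the giant component
of the configuration model under an $x\log x$ condition on the degrees,
the Erd\H{o}s--R\'enyi giant, and affine preferential attachment graphs.
For the scale-free models, and for every degree exponent above $2$, the
tails of the limiting betweenness and of the degree are asymptotically
proportional.
\end{abstract}

\section{Introduction}

\emph{Random-walk betweenness} was proposed by Newman~\cite{Newman} to
measure the traffic carried by a vertex when traffic is not confined to
shortest paths. Regard a connected graph with $n$ vertices as a network
of unit resistors. Let $i^{ss'}(e)$ be the current through the edge $e$
when a unit current enters at $s$ and leaves at $s'$. The betweenness of
an edge $e$ and of a vertex $v$ are
\begin{equation}\label{def}
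b(e)=\binom n2^{-1}\sum_{\{s,s'\}}|i^{ss'}(e)|,\qquad
b(v)=\frac12\sum_{e\ni v}b(e).
\end{equation}
This quantity is also called current-flow betweenness~\cite{BF}.
Newman's convention for the terms with $v\in\{s,s'\}$ adds $1/n$ to
$b(v)$, which will be negligible.

This paper concerns the distribution of $b(v)$ over the vertices of a
large sparse network. Newman noticed that $b(v)$ is strongly correlated
with the degree. Asztalos et al.~\cite{ASSK} simulated configuration
models with degree exponents $2.5$, $3.0$ and $3.5$, and found power laws
for the betweenness with exponents $2.52$, $3.01$ and $3.59$. Narayan and
Saniee~\cite{NS} studied numerically how the distribution scales
with~$n$. The agreement of exponents is not a general feature of
centrality measures: for shortest-path betweenness, simulations give an
exponent different from that of the degree~\cite{GKK,Barthelemy}.

To our knowledge these observations have not been proved, and no limit
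law for $b(v)$ has been available in any sparse random graph model. The
closest rigorous results are upper bounds from the theory of electrical
routing~\cite{LN,KM}. They show that on bounded-degree expanders the
average of $b(v)$ is $O(n^{-1}\log n)$. The method that works for
PageRank, approximation by a function of a bounded
neighborhood~\cite{GHL}, does not apply directly. Indeed, the pairs
$s,s'$ at bounded distance from $v$ contribute nothing to the leading
order of (\ref{def}).

We show that a typical vertex $v$, of degree $d_v$, satisfies
\begin{equation}\label{informal}
b(v)=\frac{2\log n}{\bar d\,h\,n}
\Big(d_v-\sum_{e\ni v}R(e)+\op(1)\Big).
\end{equation}
Here $R(e)$ is the effective resistance between the endpoints of $e$,
$\bar d$ is the limiting mean degree, and $h$ is an explicit constant of
the local limit of the graph. By Kirchhoff's theorem, $R(e)$ is the
probability that $e$ lies in a uniform spanning tree.
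Theorem~\ref{main} gives (\ref{informal}) for every sequence of graphs
that satisfies three conditions. Theorems~\ref{cm} and~\ref{pa} treat the
configuration model and preferential attachment. There the limit of the
bracket in (\ref{informal}) is essentially a sum of $d_v$ bounded random
variables, and this accounts for the common power law.

The proof writes $b(e)$ as the $\ell^1$ spread of a potential, and the
potential as a sum over the steps of two random walks started at the
ends of $e$. Each step contributes the same amount until time
$\log n/h$, and later steps contribute almost nothing. This time scale is
the entropic mixing time of Berestycki, Lubetzky, Peres and
Sly~\cite{BLPS}, whose work builds on that of Lyons, Pemantle and
Peres~\cite{LPP}. We cannot use their theorem, because we allow
polynomially large degrees and must also control cancellations between
different times. We prove the required estimates directly.

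\section{Preliminaries}\label{prelim}

Graphs may have loops and parallel edges. Both count as cycles, and a
loop adds $2$ to the degree. We write $P$ for the transition matrix of
simple random walk, $\Lap$ for the Laplacian (degree matrix minus
adjacency matrix), and $\tau_A$ for the hitting time of $A$, time $0$
included. Standard facts about electrical networks can be found
in~\cite{LP}.

Consider a locally finite transient tree. For neighbors $x,y$, let
$c(x|y)$ be the effective conductance from $x$ to infinity after the edge
$xy$ is removed. Then
\begin{equation}\label{rec}
c(x|y)=\sum_{z\sim x,\ z\ne y}\frac{c(z|x)}{1+c(z|x)},\qquad
F(x,y):=\P_x(\tau_y<\infty)=\frac1{1+c(x|y)} .
\end{equation}
For an edge $e=uv$ put $c_u=c(u|v)$ and $c_v=c(v|u)$. Let $p_u$ be the
probability that the walk from $u$ eventually stays on the $u$ side of
$e$, and define $p_v$ likewise. Summing over the number of crossings of
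$e$ gives $p_u=c_u(1+c_v)/(c_u+c_v+c_uc_v)$. Hence
\begin{equation}\label{j}
j(e):=\frac{c_uc_v}{c_u+c_v+c_uc_v}=p_u+p_v-1=(1-F(v,u))\,p_u .
\end{equation}
By the series and parallel laws, $1-j(e)$ is the limit of the effective
resistance between $u$ and $v$ when all vertices outside a growing ball
are shorted together.

A sequence of finite graphs \emph{converges locally} to a random rooted
graph $(T,o)$ if, for each $r$, the ball of radius $r$ around a uniform
vertex converges in law to the ball around $o$. Such a limit is
unimodular. It is called \emph{extremal} if every event that does not
depend on the position of the root has probability $0$ or $1$. We use the
following result from \cite[Section~4]{AL}.

\begin{theorem}\label{al}
Let $(T,o)$ be an extremal unimodular infinite tree with
$\bar d=\E d_o<\infty$. Bias its law by $d_o$, and let
$(X_k)_{k\in\mathbb Z}$ consist of two independent simple random walks
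from $X_0=o$. The pair $(T,X)$, considered up to isomorphism, is
stationary, reversible and ergodic under the time shift. The walk has
speed $1-2/\bar d$. In particular, $T$ is transient if $\bar d>2$.
\end{theorem}

We write $e_k$ for the edge crossed between times $k$ and $k+1$.
Expectations that involve the walk always refer to the degree-biased law.

\begin{lemma}\label{meanj}
If $\bar d>2$ in Theorem~\ref{al}, then $\E j(e_0)=1-2/\bar d$.
\end{lemma}
\begin{proof}
For fixed $u$, the numbers $1-p_u$ of the edges at $u$ add up to $1$.
So for $e_0=(u,v)$ we have $\E(1-p_u)=\E[1/d_{X_0}]=1/\bar d$. The same
holds for $v$ by reversibility. Now use (\ref{j}).
\end{proof}

\section{The model}\label{model}

\subsection{Betweenness as the spread of a potential}

Let $G=(V,E)$ be connected, with $|V|=n$. For $f:V\to\mathbb R$ define
\[
\N(f)=\frac1n\sum_{\{s,s'\}\subset V}|f(s)-f(s')|.
\]
This seminorm vanishes on constants. For every $U\subset V$,
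\begin{equation}\label{gini}
\N(f)\le\|f\|_1,\qquad \N(f\one_U)\ge(1-|U|/n)\,\|f\one_U\|_1 .
\end{equation}
For $e=uv$, let $\varphi$ solve $\Lap\varphi=\one_u-\one_v$. Since $\Lap$
is symmetric, $|i^{ss'}(e)|=|\varphi(s)-\varphi(s')|$. Therefore
\begin{equation}\label{bN}
b(e)=\frac{2}{n-1}\,\N(\varphi).
\end{equation}

\subsection{Conditions on the graphs}

We consider connected graphs $G=G_n$ with $n\to\infty$ vertices. Let
$(X_k)_{k\in\mathbb Z}$ be the stationary simple random walk on $G$, so
that $X_0$ has law $\pi(x)=d_x/(2|E|)$. We make three assumptions.

\begin{itemize}
\item[(A)] The graphs converge locally to a random tree $(T,o)$ with
$\bar d=\E d_o>2$, and
$n^{-1}\sum_xd_x\log d_x\to\E[d_o\log d_o]<\infty$.
\item[(B)] For all $\eps,a>0$ there are sets $Z=Z_n\subset V$ with
$\pi(Z)\log n\to0$ such that, for large $n$ and all $k\le a\log n$,
\[
\P(X_0,\dots,X_k\notin Z\text{ and }e_0,\dots,e_{k-1}
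\text{ contain a cycle})\le n^{-1+\eps}.
\]
\item[(C)] For every $\eta>0$ there is $\zeta(\eta)>0$ such that, for
large $n$, at least $\zeta(\eta)n$ edges leave any set $S$ with
$\eta n\le|S|\le(1-\eta)n$.
\end{itemize}

Condition (B) says that the walk seldom closes a cycle. It resembles the
Sarnak--Xue density property used in~\cite{GK}. Condition (C) forbids
only macroscopic bottlenecks, so leaves and long paths are allowed. By
(A), $d\log d$ is uniformly integrable for the degree $d$ of a uniform
vertex. In particular, a set of $o(n)$ vertices has $\pi$-measure $o(1)$.

\begin{lemma}\label{ext}
Under (A) and (C), the tree $T$ is extremal.
\end{lemma}
\begin{proof}
Suppose a root-independent event has probability $p\in(0,1)$.
Approximate it to within $\eta$, under both the original and the
degree-biased law, by an event that depends on a finite ball. Let $S$ be
the set of vertices of $G$ at which the latter event holds. Then
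$|S|/n$ is within $\eta+o(1)$ of $p$, and the fraction of edges that
leave $S$ is at most $2\eta+o(1)$. For small $\eta$ this contradicts (C).
\end{proof}

Thus Theorem~\ref{al} applies to $T$. We define
\begin{equation}\label{h}
h=\E\big[j(e_0)\log(1+c(X_0|X_1))\big].
\end{equation}
We have $h>0$ by Lemma~\ref{meanj}, and $h<\infty$ by (A), since
$1+c(x|y)\le d_x$. For Galton--Watson trees, conductance formulas of this
kind describe the dimension of harmonic measure; see~\cite{LPP,Lin}.

\subsection{The stochastic equation for the limit}

The limit of the rescaled betweenness will be a multiple of
$J=\sum_{e\ni o}j(e)$. Let $x_1,\dots,x_D$ be the neighbors of $o$. Put
$\beta_i=c(x_i|o)/(1+c(x_i|o))$ and $S=\sum_i\beta_i$. By (\ref{rec}),
$c(o|x_i)=S-\beta_i$, so $j(ox_i)=\beta_i(S-\beta_i)/S$. Hence
\begin{equation}\label{J}
J=S-\frac1S\sum_{i=1}^D\beta_i^2,\qquad S-1\le J\le S\le D.
\end{equation}
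On a finite tree we set $J=S=0$.

In the configuration model, $D$ has the limiting degree distribution.
The $c(x_i|o)$ are independent of $D$ and of each other, and are copies
of the conductance $C$ of a Galton--Watson tree with offspring $D^*-1$.
Here $D^*$ is the size-biased version of $D$. The law of $C$ is the
largest solution of
\begin{equation}\label{rde}
C\stackrel d=\sum_{i=1}^{D^*-1}\frac{C_i}{1+C_i},
\end{equation}
where the $C_i$ are independent copies of $C$, independent of $D^*$.

\section{Analysis}\label{analysis}

Assume (A)--(C) throughout this section. Write $e_0=(u,v)$; this is a
uniformly chosen directed edge of $G$. Fix $\eps\in(0,1/3)$ and set
\begin{equation}\label{psi}
t=\Big\lfloor\frac{(1-\eps)\log n}h\Big\rfloor,\qquad
\psi(s)=\sum_{k<t}\frac{P^k(u,s)-P^k(v,s)}{d_s}.
\end{equation}
We compute $\N(\psi)$ on the universal cover of $G$, and then show that
$\N(\varphi-\psi)$ is small.

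\subsection{The walk on the universal cover}

Let $\tilde G$ be the universal covering tree of $G$. Tildes denote lifts
to $\tilde G$, and $c_n,j_n$ denote the quantities of
Section~\ref{prelim} on $\tilde G$. Rooted above a uniform vertex,
$\tilde G$ is extremal and unimodular, with mean degree $2|E|/n$. This
exceeds $2$ for large $n$, so Theorem~\ref{al} and Lemma~\ref{meanj}
apply to $\tilde G$ as well.

By (A) and Skorokhod's theorem, we may couple $(G,X_0)$ with the
degree-biased $T$ so that their balls of radius $r_n$ agree, where
$r_n\to\infty$ almost surely. These balls are trees, so we identify them
also with a ball of $\tilde G$. We let the walks agree at times
$|k|\le r_n$.

\begin{lemma}\label{couple}
In this coupling the following hold for every fixed $r$.
\begin{itemize}
\item[(i)] On the ball of radius $r$, $c_n\to c$ in probability.
\item[(ii)] With probability tending to $1$, the two-sided walks on
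$\tilde G$ and on $T$ visit this ball at the same times and places.
\item[(iii)] $R(e_0)\to1-j(e_0)$ in probability.
\end{itemize}
\end{lemma}
\begin{proof}
Shorting the vertices outside a large ball gives $\limsup c_n\le c$ on
every directed edge, and hence $\limsup j_n\le j$. Lemma~\ref{meanj}
gives $\E j_n(e_k)\to\E j(e_k)$, so $j_n(e_k)\to j(e_k)$ in $L^1$ for
each $k$. Given the trees, every edge of $T$ equals some $e_k$ with
positive probability. So every subsequence has a further subsequence
along which, almost surely, $j_n\to j$ on all edges. We work along it.

If $j(xy)>0$, then $j$ is strictly increasing in both conductances, which
forces $c_n(x|y)\to c(x|y)$. If $c(x|y)=0$, this convergence is trivial.
By Lemma~\ref{meanj} and extremality, $T$ has an edge $f$ with $j(f)>0$.
If $f$ is not on the $x$ side of $xy$, then the $y$ side is transient, so
one of the two cases applies. The remaining directed edges are handled by
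(\ref{rec}) and induction on the distance from $x$ to $f$. This proves
(i).

The expected number of visits to $x$ by the walk from $o$ equals
\[
F(o,x)\,d_x\Big/\sum_{z\sim x}\frac{c(z|x)}{1+c(z|x)} .
\]
Since $F$ is multiplicative along geodesics, this is a continuous
function of finitely many conductances. So, given the trees, the expected
number of visits to the ball after time $\ell$ converges in probability
to its value in $T$. That value tends to $0$ as $\ell\to\infty$. The same
holds for negative times, and (ii) follows.

For (iii), shorting gives $\liminf R(e_0)\ge1-j(e_0)$. By Foster's
theorem, $\E R(e_0)=(n-1)/|E|$, which tends to
$2/\bar d=\E[1-j(e_0)]$.
\end{proof}

For $\lambda\in(0,1]$ and vertices $x,y$ of a tree, put
$F_\lambda(x,y)=\E_x[\lambda^{\tau_y};\tau_y<\infty]$. This function is
multiplicative along geodesics, and $F_\lambda(x,y)\ge\lambda/d_x$ for
neighbors. On $T$ define
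\[
h_\lambda=\E[-j(e_0)\log F_\lambda(X_0,X_1)].
\]
Then $h_1=h$, and $h_\lambda\to h$ as $\lambda\uparrow1$ by dominated
convergence. The next lemma identifies $h$ as a Green speed in the sense
of~\cite{BHM}.

\begin{lemma}\label{lln}
For fixed $\lambda\in(0,1]$, uniformly in $k\le t$,
\[
-\log F_\lambda(\tilde X_0,\tilde X_k)=h_\lambda k+\op(t),\qquad
\sum_{i<k}\frac1{d_{X_i}}=\frac k{\bar d}+\op(t).
\]
\end{lemma}
\begin{proof}
Suppose that stationary sequences $Y^{(n)}$, with $Y^{(n)}_0$ uniformly
integrable, converge in finite-dimensional distributions to an ergodic
sequence $Y$. Cutting time into blocks of length $\ell$ gives
\begin{equation}\label{block}
\limsup_{n}\ \max_{k\le t}\frac1t\,\E\Big|\sum_{i<k}Y_i^{(n)}-k\E Y_0\Big|
\le\E\Big|\frac1\ell\sum_{i<\ell}Y_i-\E Y_0\Big|,
\end{equation}
and the right side tends to $0$ as $\ell\to\infty$. This proves the
second assertion.

For the first, give each directed edge $(x,y)$ the weight
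$\xi(x,y)=-\log F_\lambda(x,y)$. Let $I_i$ indicate that $\tilde e_i$ is
never crossed again, and that $\tilde X_{-\ell}$ is on the $\tilde X_i$
side of $\tilde e_i$ for all large $\ell$. By (\ref{j}), the conditional
mean of $I_0$ given $\tilde e_0$ is $j_n(\tilde e_0)$. By
Lemma~\ref{couple}, the sequence $\xi(\tilde e_i)I_i$ converges to its
analogue on $T$, which has mean $h_\lambda$. (For $\lambda<1$, the
convergence of $\xi$ needs only that large balls agree.) Uniform
integrability follows from $0\le\xi(x,y)\le\log(d_x/\lambda)$ and (A). So
(\ref{block}) gives
\[
\sum_{0\le i<k}\xi(\tilde e_i)I_i=h_\lambda k+\op(t).
\]

We compare this sum with $-\log F_\lambda(\tilde X_0,\tilde X_k)$, which
is the total weight of the geodesic from $\tilde X_0$ to $\tilde X_k$. An
edge that is crossed only between times $0$ and $k$ contributes equally
to both: once if it is crossed an odd number of times, and otherwise not
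at all. So the difference is at most $\Delta_0+\Delta_k$, where
$\Delta_i$ is the weight, in both directions, of the edges crossed both
before and after time $i$. By stationarity it suffices to show that
$\Delta_0$ is tight.

On $T$, the past and the future of the walk converge to different ends
with positive probability, because $\E I_0>0$. By ergodicity they do so
almost surely. So their traces meet in a finite subtree. On $\tilde G$
the intersection of the traces is also connected, and by
Lemma~\ref{couple}(ii) it is the same subtree with probability tending to
$1$. Hence $\Delta_0$ is tight.
\end{proof}

\subsection{The main term}

From now on $Z$ is the set given by (B) for the parameters $\eps/4$ and
$a=3/h$. We will use that a closed walk in $G$ whose lift is not closed
has a cycle among its edges.

\begin{lemma}\label{mainterm}
We have $\N(\psi)=2j_n(\tilde e_0)\,t/\bar d+\op(t)$.
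\end{lemma}
\begin{proof}
On $\tilde G$ put $a_u(x)=\sum_{k<t}\tilde P^k(\tilde u,x)/d_x$, define
$a_v$ likewise, and let $\tilde\psi=a_u-a_v$. Then $\psi(s)$ is the sum
of $\tilde\psi$ over the lifts of $s$. Let $T_u$ and $T_v$ be the two
sides of $\tilde e_0$. A walk from $\tilde v$ enters $T_u$ through
$\tilde u$, so $0\le\tilde\psi\le a_u$ on $T_u$. Similarly
$0\le-\tilde\psi\le a_v$ on $T_v$.

The first and last crossing times of $\tilde e_0$ by the two-sided walk
are tight, by Lemma~\ref{couple}(ii). Apply the second assertion of
Lemma~\ref{lln} to the two halves of the walk, and take conditional
expectations given $e_0$. This yields
\[
\sum_{x\in T_u}a_u(x)=p_u\frac t{\bar d}+\op(t),\qquad
\sum_{x\in T_u}a_v(x)=(1-p_v)\frac t{\bar d}+\op(t),
\]
with $p_u,p_v$ computed on $\tilde G$. The side $T_v$ is symmetric. So by
(\ref{j}),
\begin{equation}\label{cover}
\|\tilde\psi\|_1=2j_n(\tilde e_0)\,t/\bar d+\op(t).
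\end{equation}

Next we show that almost all of this mass lies above a small set. Choose
$\lambda<1$ with $(1-\eps)h_\lambda/h<1-\eps/2$. Let $U\subset V$ be the
projection of the set of $x$ for which $F_\lambda(\tilde u,x)$ or
$F_\lambda(\tilde v,x)$ is at least $n^{-1+\eps/2}$. Distinct vertices
have distinct hitting times, so
$\sum_xF_\lambda(\tilde u,x)\le1/(1-\lambda)$. Thus
$|U|=O(n^{1-\eps/2})$. By Lemma~\ref{lln}, the mass of $a_u+a_v$ above
$V\setminus U$ has mean $o(t)$. In view of (\ref{gini}),
\begin{equation}\label{Nl1}
\N(\psi)=\|\psi\|_1+\op(t).
\end{equation}

It remains to show that the projection causes little cancellation.
Restrict the walks in the definition of $a_u$ to those that have not
visited a lift of $Z$. This removes a mass of mean at most
$t^2\pi(Z)=o(t)$. Let $\alpha_u(s)$ be the sum of the restricted function
over the lifts of $s$ that lie in $T_u$. Define $\alpha_v$ likewise. The
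sign properties of $\tilde\psi$ and the Cauchy--Schwarz inequality give
\begin{align*}
0\le\|\tilde\psi\|_1-\|\psi\|_1
&\le2\sum_{s\in U}\min\{\alpha_u(s),\alpha_v(s)\}+\op(t)\\
&\le2\Big(|U|\sum_s\alpha_u(s)\alpha_v(s)\Big)^{1/2}+\op(t).
\end{align*}
A reversed walk from $u$, followed by $e_0$ and by an independent walk
from $v$, is a stationary walk. It contributes to the last sum only if it
avoids $Z$, is closed, and has a lift that is not closed. By (B), the sum
therefore has mean at most $t^2n^{-1+\eps/4}$. So the right side is
$\op(t)$. Combine this with (\ref{cover}) and (\ref{Nl1}).
\end{proof}

At time $t$ the walk is already spread over almost $n^{1-2\eps}$
vertices, in the following sense.

\begin{lemma}\label{spread}
There are measures $\mu_x\le P^t(x,\cdot)$ with
$\max_y\mu_x(y)\le n^{-1+2\eps}$ and $\E\,\mu_{X_0}(V)\to1$.
\end{lemma}
\begin{proof}
Let $P_Z^t$ and $\tilde P_Z^t$ be the $t$-step kernels of the walks
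killed on $Z$ and on its lifts. Let $\mathcal E$ be the event that
$X_0,\dots,X_t\notin Z$. Then $\P(\mathcal E)\to1$. The quantity
\[
\E\big[P_Z^t(X_0,X_t)-\tilde P^t_Z(\tilde X_0,\tilde X_t);\ \mathcal E\big]
\]
is the probability that $X_{-t},\dots,X_t$ avoids $Z$, is closed, and has
a lift that is not closed. By (B) it is at most $n^{-1+\eps/4}$. Also,
with probability tending to $1$, Lemma~\ref{lln} gives
$\tilde P^t_Z(\tilde X_0,\tilde X_t)\le F_1(\tilde X_0,\tilde X_t)\le
n^{-1+3\eps/2}$. By Markov's inequality,
$P_Z^t(X_0,X_t)\le n^{-1+2\eps}$ with probability tending to $1$. Take
$\mu_x(y)=P_Z^t(x,y)\,\one\{P_Z^t(x,y)\le n^{-1+2\eps}\}$.
\end{proof}

\subsection{The remainder}

The graph $G$ need not have a uniform spectral gap. We first find a large
subgraph that has one, by a standard extremal argument
(compare~\cite{Kriv}).

\begin{lemma}\label{core}
There are constants $M_0,\gamma>0$ and, for large $n$, sets $K\subset V$
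with $|K|\ge3n/4$, such that all vertices of $K$ have degree at most
$M_0$, and the Laplacian of the subgraph induced by $K$ has spectral gap
at least $\gamma$.

For $M\ge M_0$, let $W_M$ be the set of vertices joined to $K$ by a path
of length at most $M$ on which all degrees are at most $M$. Then
\begin{equation}\label{W}
\lim_{M\to\infty}\limsup_{n\to\infty}|V\setminus W_M|/n=0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta=\zeta(1/4)$. Choose $M_0$ so that at most $\zeta n/4$ edges
meet a vertex of degree above $M_0$, and delete these edges to obtain
$G'$. Let $A$ be a largest set such that $|A|\le3n/4$ and at most
$\zeta|A|/2$ edges of $G'$ leave $A$. Fewer than $\zeta n$ edges of $G$
leave $A$, so $|A|<n/4$ by (C). Put $K=V\setminus A$.

If $S\subset K$ is nonempty and $|S|\le|K|/2$, then more than
$\zeta|S|/2$ edges of $G'$ join $S$ to $K\setminus S$. Otherwise
$A\cup S$ would contradict the choice of $A$. In particular, $K$ contains
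no vertex of degree above $M_0$. Cheeger's inequality gives the gap.

Suppose that $|V\setminus W_M|\ge\eta n$, where $\eta<1/2$. Take $M$ so
large that at most $\zeta(\eta)n/2$ edges meet a vertex of degree above
$M$. In the subgraph induced by the other vertices, let $S_i$ be the set
of vertices within distance $i$ of $K$. By (C), for each $i<M$ at least
$\zeta(\eta)n/2$ edges join $S_i$ to $S_{i+1}\setminus S_i$. These sets of
edges are disjoint. Since $|E|=O(n)$, this is impossible for large $M$.
\end{proof}

We build a Green function of $G$ from $K$. Let
$H(x,y)=\P_x(X_{\tau_K}=y)$ for $y\in K$. Let $g_K(x,y)$ be the expected
number of visits to $y$ before $\tau_K$, starting from $x$, divided by
$d_y$. The function $g_K$ is symmetric, and
\begin{equation}\label{gK}
H(x,y)=\one\{x=y\}+\sum_{z\sim y}g_K(x,z),\qquad
\Lap g_K(x,\cdot)=\one_x-H(x,\cdot).
\end{equation}
For $f:K\to\mathbb R$ put $\Lap_Kf=(\Lap Hf)|_K$. This is the Laplacian
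of a weighted graph on $K$. Its quadratic form is the Dirichlet energy of
the harmonic extension $Hf$, so its gap is at least $\gamma$. With the
symmetric Markov semigroup $Q_r=e^{-r\Lap_K}$, define
\[
g(x,y)=g_K(x,y)+\sum_{z,z'\in K}H(x,z)H(y,z')
\int_0^\infty\Big(Q_r(z,z')-\frac1{|K|}\Big)dr .
\]
Then $g$ is symmetric. By (\ref{gK}), $\Lap(\sigma g)=\sigma$ for every
signed measure $\sigma$ of total mass zero.

\begin{lemma}\label{green}
There is a constant $A$ such that the following hold for $M\ge M_0$, with
$A_M=AM^{M+1}$.
\begin{itemize}
\item[(i)] $\sum_{x\in W_M}H(x,y)\le A_M$ for all $y\in K$.
\item[(ii)] If $\mu\ge0$ has mass at most $1$ and $\mu H\le n^{-1+\eta}$,
where $0<\eta\le1$, then
$\sum_{s\in W_M}|\mu g(s)|\le A_M(1+\eta\log n)$.
\end{itemize}
\end{lemma}
\begin{proof}
From any point of $W_M$, the walk hits $K$ within $M$ steps with
probability at least $M^{-M}$. So from any starting point, the expected
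number of visits to $W_M$ before $\tau_K$ is at most $M^{M+1}$. Hence
$\sum_{s\in W_M}g_K(x,s)\le M^{M+1}$ for all $x$. By (\ref{gK}) and
symmetry, the sum in (i) is at most $1+M_0M^{M+1}$.

Let $\nu=\mu H$. Since $\|\nu\|_2^2\le n^{-1+\eta}$, the spectral gap
gives
\[
\int_0^\infty\Big\|\nu Q_r-\frac{\nu(K)}{|K|}\Big\|_1dr
\le\int_0^\infty\min\{2,n^{\eta/2}e^{-\gamma r}\}\,dr
\le\frac{1+\eta\log n}\gamma .
\]
Inserting these three bounds in the definition of $g$ proves (ii).
\end{proof}

Note that the hypothesis of (ii) always holds with $\eta=1$. We now fix
the solution $\varphi=(\one_u-\one_v)g$.

\begin{lemma}\label{rem}
For every $\eta>0$,
\[
\lim_{\eps\downarrow0}\limsup_{n\to\infty}
\P\big(\N(\varphi-\psi)>\eta\log n\big)=0 .
\]
\end{lemma}
\begin{proof}
Put $\sigma=\one_u-\one_v$ and $\chi=\varphi-\psi$. The sum in
(\ref{psi}) telescopes to $\Lap\psi=\sigma-\sigma P^t$. So $\chi$ differs
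from $\sigma P^tg$ by a constant. Fix $M'\ge M\ge M_0$, and split the
pairs in $\N(\chi)$ into two groups.

The pairs inside $W_{M'}$ contribute at most
$\sum_{s\in W_{M'}}|\sigma P^tg(s)|$. Let
$M_n=\lfloor\log\log n\rfloor$, so that $A_{M_n}=n^{o(1)}$ and, by
(\ref{W}), $\pi(W_{M_n})\to1$. Write $P^t(u,\cdot)=\mu'+\mu''$, where
$\mu'$ is the restriction to $W_{M_n}$ of the measure $\mu_u$ of
Lemma~\ref{spread}. Then $\E\mu''(V)\to0$, and $\mu'H\le n^{-1+3\eps}$
for large $n$ by Lemma~\ref{green}(i). Apply Lemma~\ref{green}(ii) to
$\mu'$ with exponent $3\eps$, and to $\mu''/\mu''(V)$ with exponent $1$.
Do the same for $v$. We find that these pairs contribute at most
\begin{equation}\label{in}
(6A_{M'}\eps+\op(1))\log n .
\end{equation}

For the other pairs, fix $s\in V$. By stationarity,
$\E|\psi(s)|\le t/|E|$. Since $\pi\le M/n$ on $W_M$, the symmetry of $g$
and Lemma~\ref{green}(ii) give
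\[
\E[\,|g(u,s)|;\ u\in W_M]\le\frac Mn\sum_{x\in W_M}|g(s,x)|
\le\frac{MA_M(1+\log n)}n .
\]
Hence $\E[\,|\chi(s)|;\ u,v\in W_M]\le A_M'\,n^{-1}\log n$, where $A'_M$
does not depend on $s$, $\eps$ or $M'$. So, on the event
$\{u,v\in W_M\}$, the pairs that meet $V\setminus W_{M'}$ contribute on
average at most
\begin{equation}\label{out}
2A_M'\,\frac{|V\setminus W_{M'}|}n\,\log n .
\end{equation}
By (\ref{W}), we can choose $M$ so that $\P(u,v\in W_M)$ is close to $1$,
and then $M'$ so that the coefficient of $\log n$ in (\ref{out}) is as
small as we wish. Finally let $\eps\downarrow0$ in (\ref{in}).
\end{proof}

\subsection{The limit law}

\begin{theorem}\label{main}
Assume (A)--(C), and let $h$ be given by (\ref{h}). For a uniformly
chosen edge $e$ and a uniformly chosen vertex $x$ of $G_n$,
\begin{align*}
\frac{n\,b(e)}{\log n}&=\frac4{\bar dh}\big(1-R(e)\big)+\op(1),\\
\frac{n\,b(x)}{\log n}&=\frac2{\bar dh}
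\Big(d_x-\sum_{f\ni x}R(f)\Big)+\op(1).
\end{align*}
Moreover, $(d_x,\ n\,b(x)/\log n)$ converges in distribution to
$(d_o,\ 2J/(\bar dh))$.
\end{theorem}
\begin{proof}
By (\ref{bN}) and Lemma~\ref{mainterm},
\[
\Big|\frac{n\,b(e_0)}{\log n}-\frac{4j_n(\tilde e_0)}{\bar dh}\Big|
\le\frac{3\N(\varphi-\psi)}{\log n}+\frac{4\eps}{\bar dh}+\op(1).
\]
The left side does not depend on $\eps$, so by Lemma~\ref{rem} it tends
to $0$ in probability. By Lemma~\ref{couple}, $j_n(\tilde e_0)$ can be
replaced by $1-R(e_0)$. This is the first formula.

Thus, for each $\eta>0$, only $o(n)$ edges have an error above $\eta$,
and only $o(n)$ vertices meet such an edge. Since $d_x$ is tight and $x$
has no loop with high probability, summing over the edges at $x$ gives
the second formula. Finally, by Lemma~\ref{couple}(i), the degree and the
sum of $j_n$ over the edges at the root converge jointly to $(d_o,J)$
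under the degree-biased laws. Weighting by the inverse degree removes the
bias.
\end{proof}

\begin{note}\label{random}
For random graphs it is enough to check (A)--(C) in probability, with a
fixed law for $T$. Every subsequence then has a further subsequence along
which they hold almost surely. The conclusion is that the empirical
distribution of $n\,b(x)/\log n$ converges weakly in probability.
\end{note}

\section{Scale-free random graphs}

\subsection{The configuration model}

Give $N$ vertices degrees $d_1,\dots,d_N$, and pair the half-edges
uniformly at random. Assume that the degree of a uniform vertex converges
in distribution to $D$, and that
\begin{equation}\label{cmcond}
\frac1N\sum_id_i\log d_i\to\E[D\log D]<\infty,\qquad \E[D(D-2)]>0 .
\end{equation}
The variance of $D$ may be infinite. We compute $b$ in the largest
component, and set $b=0$ elsewhere. With $C,C'$ independent copies of the
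conductance in (\ref{rde}), and $0/0=0$, put
\[
\theta=\E\frac C{1+C},\qquad
\frac1\kappa=\frac{\E D}2\;\E\Big[\frac{CC'\log(1+C)}{C+C'+CC'}\Big].
\]

\begin{theorem}\label{cm}
Under (\ref{cmcond}), the largest component satisfies (A)--(C) in
probability. The empirical distribution of $N\,b(x)/\log N$ over all $N$
vertices converges weakly in probability to the law of $\kappa J$, with
$J$ given by (\ref{J}) and (\ref{rde}). For $\alpha>0$ and slowly varying
$L$, the following are equivalent as $y\to\infty$:
\begin{itemize}
\item[(i)] $\P(D>y)\sim y^{-\alpha}L(y)$,
\item[(ii)] $\P(\kappa J>y)\sim(\kappa\theta)^\alpha\,y^{-\alpha}L(y)$.
\end{itemize}
\end{theorem}

\begin{proof}
We use two results of Bollob\'as and Riordan
\cite[Theorem~2 and Section~2]{BR}. First, the whole graph converges
locally in probability to the tree in which the root has $D$ children and
every other vertex has $D^*-1$ children, independently. Let $\rho>0$ be
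the probability that this tree is infinite. Second, for every $\eta>0$
there is $\gamma>0$ with the following property. If $N>1/\gamma$ and the
numbers $N_i$ of vertices of degree $i$ satisfy
$\sum_ii\,|N_i/N-\P(D=i)|<\gamma$, then the two largest components have
sizes $L_1\ge L_2$ with
\begin{equation}\label{br}
\P(|L_1-\rho N|\ge\eta N)\le e^{-\gamma N},\qquad
\P(L_2\ge\eta N)\le e^{-\gamma N}.
\end{equation}

\emph{Condition (A).} The fraction of vertices in components of size at
least $k$ has a limit that decreases to $\rho$ as $k\to\infty$. By
(\ref{br}), the largest component therefore converges locally to the tree
conditioned to be infinite. The moment condition follows from
(\ref{cmcond}). Let $f$ be the generating function of $D$, let
$\mu=\E D$, and let $q<1$ be the extinction probability for offspring
$D^*-1$. Then $f'(q)=\mu q$ and $f'(1)=\mu$, and $f'$ is strictly convex.
So $\rho=\int_q^1f'<\mu(1-q^2)/2$, and
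$\bar d=\mu(1-q^2)/\rho>2$.

\emph{Condition (B).} Let $Z=\{i:d_i>N^{\eps/2}\}$. Then
$\pi(Z)\log N\to0$, by the uniform integrability of $d\log d$. Run the
stationary walk on the whole graph, and pair each half-edge only when the
walk first uses it. To close a cycle while avoiding $Z$, the walk must
pair a half-edge with one at a vertex already visited. Within $k$ steps
this has probability at most $(k+1)^2N^{\eps/2}/(\sum_id_i-2k)$.
Conditioning on a start in the largest component costs a bounded factor.
Summing over $k=O(\log N)$ and applying Markov's inequality gives (B).

\emph{Condition (C).} Fix $\eta$, and take $\gamma$ from (\ref{br}) for
the parameter $\eta\rho/2$. Delete $\lfloor wN\rfloor$ uniformly chosen
edges. Given its degrees, the remaining graph is a configuration model.
If $w$ is small, uniform integrability shows that (\ref{br}) applies to
it, whichever edges are deleted. Suppose now that at most $\zeta N$ edges
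split the original largest component into two parts, each holding at
least a fraction $\eta$ of it. For $\zeta\le w/2$ and large $N$, all these
edges are deleted with probability at least $(w/2\mu)^{\zeta N}$. If this
happens and the original $L_1,L_2$ are typical, then the new largest
component has at most $(\rho-\eta\rho/2)N$ vertices. So such a cut exists
with probability at most $(2\mu/w)^{\zeta N}e^{-\gamma N}+o(1)$. This
tends to $0$ for small $\zeta$.

\emph{The constant.} Before conditioning, the two sides of $e_0$ are
independent Galton--Watson trees. Their union is infinite with
probability $1-q^2$. Hence $h=2/(\kappa\mu(1-q^2))$, and
$2/(\bar dh)=\kappa\rho$. Since $n/N\to\rho$, Theorem~\ref{main} and
Remark~\ref{random} give the limit $\kappa J$.

\emph{The tail.} The $\beta_i$ in (\ref{J}) are independent of $D$,
i.i.d., and lie in $[0,1]$. Their mean is $\theta$, which is positive
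because $h>0$. For $\eta\in(0,1)$, the law of large numbers and
Hoeffding's inequality give, for some $\gamma'>0$,
\[
(1-o(1))\,\P\Big(D>\frac{(1+\eta)y}\theta\Big)\le\P(J>y)
\le\P\Big(D>\frac{(1-\eta)y}\theta\Big)+e^{-\gamma'y}.
\]
If either tail is regularly varying, the exponential term is negligible,
and letting $\eta\downarrow0$ gives the other tail.
\end{proof}

If $\sum_id_i^2=O(N)$, the configuration model is simple with probability
bounded away from zero~\cite{Janson}. In that case Theorem~\ref{cm} also
holds for the uniform simple graph with the given degrees. By
conditioning on the degrees, it holds for the Erd\H{o}s--R\'enyi graph
with mean degree $\mu>1$, with $D$ Poisson. For the random $d$-regular
graph, $d\ge3$, we have $C=J=d-2$. So a typical vertex has
$b(x)\sim2\log N/(N\log(d-1))$.

\subsection{Preferential attachment}

Fix $m\ge2$ and $\delta>-m$. Start with two vertices joined by $m$ edges.
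Each later vertex sends $m$ edges to older vertices, one at a time. An
endpoint is chosen with probability proportional to its current degree
plus $\delta$. The case $\delta=0$ is a version of the
Barab\'asi--Albert model. Put $\alpha=2+\delta/m$. We use three known
facts.

\begin{itemize}
\item[(P1)] \cite{BBCS}, \cite[Chapter~5]{vdH}. There are independent
weights $\omega_1=1$ and
$\omega_i\sim\mathrm{Beta}(m+\delta,(2i-3)m+(i-1)\delta)$, $i\ge2$, given
which the endpoints of all edges are independent. An edge sent by $k$
goes to $i<k$ with probability
$\omega_i\prod_{i<l<k}(1-\omega_l)\le\omega_i$.
\item[(P2)] \cite{BBCS}, \cite[Chapter~5]{vdH}. The graph converges
locally in probability to the P\'olya point tree, a multitype branching
process with $\P(D=k)\sim\mathrm{const}\cdot k^{-\alpha-1}$. The root has
a uniform label $A\in[0,1]$, an independent Gamma variable $\Gamma$, and
$m$ children of type ``older''. The labels of its children of type
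``younger'' form a Poisson process on $[A,1]$ with intensity
$\Gamma z^{1/\alpha-1}/(\alpha A^{1/\alpha})$. Given their labels and
types, the subtrees of the children are independent, with laws that
depend only on label and type. A vertex of type older has $m$ children of
type older, and a vertex of type younger has $m-1$ of them.
\item[(P3)] \cite[Section~2]{HHR}. Condition (C) holds with probability
tending to $1$.
\end{itemize}

Let $C_z$ be the conductance of the subtree of a younger child with label
$z$, and put
\[
\theta=\int_0^1\frac{z^{1/\alpha-1}}\alpha\;\E\frac{C_z}{1+C_z}\,dz .
\]
The subtree of an older vertex contains a binary tree. Hence
$C_z\ge1/2$ and $\theta\ge1/3$.

\begin{theorem}\label{pa}
The preferential attachment graph satisfies (A)--(C) in probability. The
empirical distribution of $n\,b(x)/\log n$ converges weakly in
probability to the law of $J/(mh)$, and
\[
\P(J>y)\sim\theta^\alpha\,\P(D>y)\quad\text{as }y\to\infty .
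\]
\end{theorem}

\begin{proof}
When an edge is added, the conditional mean of
$(d_i+\delta)(d_i+\delta+1)$ is multiplied by $1+2/w$, where $w$ is the
current total attachment weight. This gives
$\E d_i^2=O((n/i)^{2/\alpha})$ at time $n$. So $n^{-1}\sum_i\E d_i^a$ is
bounded for $1<a<\min\{2,\alpha\}$. With (P2) this proves (A), where
$\bar d=2m$.

For (B), we may take $\eps<1$. Let $\eta=\eps/10$ and
$Z=\{i\le n^{1-\eta}\}$. The moment bound and H\"older's inequality give
$\pi(Z)\log n\to0$ in probability. Since $\E\omega_i^r=O(i^{-r})$ for
every $r$, with high probability $\omega_i\le p:=n^{-1+2\eta}$ for all
$i\notin Z$. Condition on such weights. By (P1), with high probability
all degrees outside $Z$ are at most $\Delta:=n^{3\eta}$. On that event
$\pi\le\Delta/n$ outside $Z$.

Run the walk for $k=O(\log n)$ steps from a fixed vertex. On the first
visit to a vertex, reveal all its edges. Stop on entering $Z$ or on
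finding a degree above $\Delta$. An unrevealed edge has been conditioned
only to miss the visited vertices. So, independently of the other edges,
it goes to any given vertex outside $Z$ with probability at most
$p/(1-(k+1)p)\le2p$.

Suppose the walk closes a cycle. The vertex of the cycle that is
discovered last by the walk had two revealed edges before it was visited.
So at some step, an unvisited vertex outside $Z$ received a second
revealed edge. At a given step, at most $(k+1)\Delta$ unvisited vertices
already have one, and a new edge meets one of them with probability at
most $2mp(k+1)\Delta$. Two new edges meet the same vertex outside $Z$
with probability at most $n(2mp)^2$. The total over all steps is
$O(k^2n^{-1+5\eta})$. Starting from $\pi$ costs a further factor
$\Delta$. Summing over $k$ and applying Markov's inequality gives (B).
Together with (P3), Theorem~\ref{main} now gives the limit law.

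For the tail, note that $\P(D=k,A>\eta')$ decays exponentially in $k$ for
every $\eta'>0$. So, given $D=k\to\infty$, we have $A\to0$ in
probability. Given $D=k$ and $A$, the $k-m$ younger children have i.i.d.\
labels with density proportional to $z^{1/\alpha-1}$ on $[A,1]$. By
(\ref{J}) and Chebyshev's inequality, $J/k\to\theta$ in probability given
$D=k$. Since $J\le D$, for every $\eta'>0$ we obtain
\begin{align*}
(1-o(1))\,\P\Big(D>\frac{(1+\eta')y}\theta\Big)&\le\P(J>y)\\
&\le\P\Big(D>\frac{(1-\eta')y}\theta\Big)+o(\P(D>y)).
\end{align*}
The tail of $D$ is regularly varying with index $\alpha$, so the claim
follows on letting $\eta'\downarrow0$.
\end{proof}

\section{Discussion}

Formula (\ref{informal}) separates the global and the local influences on
random-walk betweenness. The graph as a whole enters through the single
factor $\log n/(\bar dhn)$. The vertex enters through the sum of $1-R(e)$
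over its edges. Each edge adds at most $1$ to this sum, however large the
degree at its other end. A vertex of small degree thus cannot acquire a
large betweenness from its neighbors. This is why the exponent is that of
the degree, in agreement with the simulations in~\cite{ASSK}.

Our results concern a typical vertex: we first let $n\to\infty$, and then
examine the tail of the limit. They do not determine the betweenness of
hubs whose degree grows with $n$, or its maximum. We also give no rate of
convergence. Since the leading term is only logarithmic, corrections may
well be visible at the sizes used in simulations.

For degrees of infinite variance, Theorem~\ref{cm} is proved for the
configuration multigraph. Extending it to uniform simple graphs, or to
other locally tree-like models, requires checking (A)--(C). Networks with
many short cycles violate (A), and it would be interesting to know what
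replaces $1-R(e)$ in that setting.

\end{document}
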